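# EXTREMA OF EMPIRICAL PRINCIPAL COMPONENT FUNCTIONS OF HIGH ORDER

Claude

*Autonomous unpublished manuscript*

A sample of $n$ random curves has $n$ empirical principal component functions, and perturbation theory describes roughly the first $\sqrt n$ of them. We determine the shape of the others, for Gaussian curves with polynomially decaying eigenvalues. If $k/\sqrt n\to\infty$ and $k\le n$, the $k$th empirical function is asymptotically orthogonal to every true principal component function, and on the scale of its own oscillations it is a stationary Gaussian wave with an explicit spectrum. Its number of extrema is asymptotically $\nu(k/n)$ times the true number, where $\nu$ is given in closed form, $\nu(0)=1$, and $\nu>1$ elsewhere. The positions of these extrema are asymptotically independent of the true positions. Thus, between orders $\sqrt n$ and $n$, an empirical principal component function has the right number of peaks, but half of them lie nearer to a true trough than to a true peak. The proofs rest on an integration by parts along rotations of the data, which applies to a single eigenfunction.

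**1. Introduction.** Principal component functions are interpreted through their shapes, and above all through their peaks and troughs. Hall and Vial [12] asked how far those features can be trusted. For a component of fixed order $k$, they showed that the extrema of the empirical function $\widehat\psi_k$ eventually match those of the true function $\psi_k$. The exception is a spurious pair that appears, with probability tending to $\frac12$, near each shoulder. They also proposed a bootstrap measure of the strength of an extremum.

A sample of size $n$ produces $n$ such functions, and much of functional data analysis requires $k$ to grow with $n$. When the eigenvalues decay polynomially, the squared error of $\widehat\psi_k$ is of order $k^2/n$, so expansions about $\psi_k$ fail near $k=\sqrt n$. This leaves the shape of all but a vanishing fraction of the components unexplained.

We answer the question for Gaussian curves over the whole range $\sqrt n\ll k\le n$, including the last component. The number and the positions of the extrema turn out to fail at different orders. The positions carry no information once $k$ is of larger order than $\sqrt n$. The number remains correct, to first order, exactly as long as $k=o(n)$. When $k$ is proportional to $n$ there are too many extrema, by a factor that we compute.

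The explanation is that $\widehat\psi_k$ mixes about $k^2/n$ true components, with random signs and with weights that follow a deterministic profile. Proving this for one prescribed $k$ is the main difficulty, since resolvent limits describe only averages over many indices. We use the fact that rotating two coordinates of the data leaves the empirical eigenvalues unchanged. Integration by parts along such rotations shows that the squared coefficients of $\widehat\psi_k$ nearly solve a linear singular integral equation. That equation has just one solution which is a probability measure. No local eigenvalue law or bound on empirical eigenvalue gaps is needed.

The asymptotic theory for fixed $k$ goes back to Dauxois, Pousse and Romain [8]. Growing $k$ is treated by Hall and Horowitz [11], Jirak and Wahl [14, 15] and Wahl [21], and, for discretely observed curves, by Zhou, Wei and Yao [24] and Yan and Yao [23]. Under polynomial decay, these results are informative about an individual eigenfunction only when $k$ is below $\sqrt n$. Lower bounds are given by Wahl [22].

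The closest work is in random matrix theory. Ledoit and Péché [17] found the average overlap between sample and population eigenvectors when dimension and sample size are comparable. Our profile (2.6) is their kernel, evaluated for a power law. Bourgade and Yau [5] introduced a dynamical method for individual eigenvectors. Ding, Li and Yang [10] applied it to general covariance matrices with bounded spectrum and dimension comparable to $n$. Benigni [3] obtained a Cauchy profile for deformed Wigner matrices. Those papers allow non-Gaussian entries, but they do not cover a fixed covariance operator or the range $k=o(n)$. Cheng [6] treats fixed operators and obtains deterministic equivalents for the spectrum and for resolvent traces, which again are averages over indices.

Integration by parts on the orthogonal group is a standard tool; see [7] and, in the present context, [22]. Viewing a random series from a randomly chosen point is due to Salem and Zygmund [18], and Angst and Poly [1] used it to count zeros. Our wave limit is a statistical counterpart of the random wave description proposed by Berry [4].

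## 2. Properties of empirical principal component functions of high order.

2.1. *Model and constants.* Let $X_1,\ldots,X_n$ be independent copies of a centred Gaussian process on $[0,1]$. Write
$$K=\sum_{j\ge1}\theta_j\,\psi_j\otimes\psi_j,\qquad \widehat K=\frac1n\sum_{i=1}^nX_i\otimes X_i=\sum_{j=1}^n\hat\theta_j\,\widehat\psi_j\otimes\widehat\psi_j$$
for the spectral expansions of the true and empirical covariances, with eigenvalues in decreasing order. Almost surely the $\hat\theta_j$ are positive and distinct. If the mean is unknown, centring at the sample mean amounts to replacing $n$ by $n-1$. Our results hold for any rule for choosing the sign of $\widehat\psi_k$.

We assume that, for constants $A>0$ and $a>1$,
$$\theta_j=Aj^{-a}(1+e_j),\qquad e_j\to0, \tag{2.1}$$
and that $k=k(n)$ satisfies
$$k\le n,\qquad k^2/n\to\infty,\qquad k/n\to\tau\in[0,1]. \tag{2.2}$$
For results about shape we also require
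$$e_j=O(j^{-1}), \tag{2.3}$$
and the usual high-frequency behaviour of eigenfunctions:

(2.4) *For $0\le r\le3$, $\|\psi_j^{(r)}\|_\infty=O(j^r)$. There are constants $\omega,\omega'$ such that, for $0\le r\le2$ and uniformly on compact subsets of $(0,1)$,*
$$\psi_j^{(r)}(u)=(d/du)^r\sqrt2\cos\{(\pi j+\omega)u+\omega'\}+o(j^r).$$

These conditions hold for Brownian motion and the Brownian bridge, with $a=2$. They also hold for the Whittle–Matérn covariances $(-d^2/du^2+V)^{-a/2}$, with a smooth positive potential $V$ and Dirichlet or Neumann boundary conditions.

Put $b=1-1/a$ and $C_a=(\pi/a)/\sin(\pi/a)$. For $0\le\gamma<\pi$, with values at $\gamma=0$ defined by continuity, let
$$y(\gamma)=\frac{\sin\gamma}{C_a\sin b\gamma},\qquad \lambda(\gamma)=\frac{\sin(\gamma/a)}{y(\gamma)^a\sin b\gamma},\qquad \tau(\gamma)=1-\frac\gamma\pi+\frac{(a-1)C_a}{\pi}\,y(\gamma)\sin\frac\gamma a. \tag{2.5}$$
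Lemma 5.2 shows that $\tau(\cdot)$ is a decreasing bijection from $[0,\pi)$ to $(0,1]$. When the limit $\tau$ in (2.2) is positive, $\gamma$ denotes the solution of $\tau(\gamma)=\tau$, and $y,\lambda$ denote the corresponding values. Define the probability density
$$p_\tau(x)=\frac{x^a}{\lambda\,(x^{2a}+2x^ay^a\cos\gamma+y^{2a})},\qquad x>0. \tag{2.6}$$
For $a>5$, define $\nu(0)=1$ and
$$\nu(\tau)=\frac y\tau\left\{\frac{\sin(5\gamma/a)\,\sin(3\pi/a)}{\sin(3\gamma/a)\,\sin(5\pi/a)}\right\}^{1/2},\qquad 0<\tau\le1. \tag{2.7}$$

2.2. *Number and positions of extrema.* Throughout, $\mathcal J\subset(0,1)$ is a fixed compact interval of length $|\mathcal J|>0$. By (2.4), $\psi_k$ has $k|\mathcal J|+O(1)$ extrema in $\mathcal J$. The position of a point $u$ relative to those extrema is measured by the phase
$$\vartheta_k(u)=(\pi k+\omega)u+\omega'\in\mathbb T=\mathbb R/2\pi\mathbb Z.$$
True peaks have phase $o(1)$ and true troughs have phase $\pi+o(1)$. The condition $a>5$ below ensures that the curves have a Hölder-continuous second derivative, as is assumed in [12].

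THEOREM 2.1. *Assume (2.1)–(2.4), with $a>5$. Then:*

(a) *With probability tending to 1, every stationary point of $\widehat\psi_k$ in $\mathcal J$ is a nondegenerate local extremum. The number $N_k$ of these points satisfies*
$$N_k/k\to\nu(\tau)\,|\mathcal J|\quad\text{in probability.}$$

(b) *For each arc $\mathcal A\subset\mathbb T$,*
$$\frac1k\,\#\{u\in\mathcal J:\ \widehat\psi_k\text{ has a local maximum at }u,\ \vartheta_k(u)\in\mathcal A\}\to\frac{\nu(\tau)|\mathcal J|}2\cdot\frac{|\mathcal A|}{2\pi}$$
*in probability. The same is true of local minima.*

(c) *The function $\nu$ is continuous on $[0,1]$, and $\nu(\tau)>1$ for every $\tau>0$.*

Within the range (2.2), the ratio of the empirical to the true number of extrema therefore tends to 1 if and only if $k=o(n)$. Taking $\mathcal A=(\pi/2,3\pi/2)$ in (b) shows that, asymptotically, half of the empirical peaks are closer to a true trough than to a true peak. Since the sequence $k(n)$ is arbitrary, $P\{|N_k/k-\nu(k/n)|\mathcal J||>\eta\}\to0$ uniformly over $l_n\sqrt n\le k\le n$, for each $\eta>0$ and each sequence $l_n\to\infty$.

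The boundary $\sqrt n$ is the right one. Suppose that $\theta_j-\theta_{j+1}\ge\mathrm{const}\cdot j^{-a-1}$, and that $k\to\infty$ stays below $\sqrt n$ by a suitable power of $\log n$. Then $\widehat\psi_k$ is consistent in $L^2$ [14, 21]. This forces an empirical peak within $o(1/k)$ of all but $o(k)$ of the true peaks, in contrast with (b). We do not treat the transitional case $k\asymp\sqrt n$, or non-Gaussian curves.

2.3. *Mixing of components, and the wave limit.* Put $c_j=\int\widehat\psi_k\psi_j$, so that $\sum_jc_j^2=1$. The next theorem says how this unit mass is distributed. It makes no assumption about the $\psi_j$, and holds in any separable Hilbert space.

THEOREM 2.2. *Assume (2.1) and (2.2).*

(a) *If $\tau>0$, then $\sum_jc_j^2\,\delta_{j/n}$ converges weakly, in probability, to the law with density $p_\tau$.*

(b) *If $\tau=0$ and $\max_{k/4\le j\le4k}|e_j|=o(k/n)$, then there are nonrandom $j_k\sim k$ such that $\sum_jc_j^2\,\delta_{(j-j_k)n/k^2}$ converges weakly, in probability, to the Cauchy law with centre 0 and scale $\pi/a^2$.*

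*In both cases $\max_j|c_j|\to0$ in probability.*

The extra condition in (b) follows from (2.2) and (2.3).

For $\tau>0$, let $F_\tau$ be the law of $x/\tau$ when $x$ has density $p_\tau$. Let $F_0$ be the unit mass at 1. Denote by $W$ the centred stationary Gaussian process with
$$E\{W(s)W(t)\}=\int\cos\{v(s-t)\}\,F_\tau(dv).$$
When $\tau=0$, $W$ is a sinusoid with random amplitude and phase. Finally, put
$$W_u(t)=\widehat\psi_k\{u+t/(\pi k)\}.$$

THEOREM 2.3. *Assume (2.1)–(2.4). Let $r\in\{0,1,2\}$ satisfy $a>2r+1$, and let $\ell>0$. For each bounded continuous function $H$ on $\mathbb T\times C^r[0,\ell]$,*
$$\frac1{|\mathcal J|}\int_{\mathcal J}H\{\vartheta_k(u),W_u\}\,du\to E\,H(\vartheta,W)\quad\text{in probability,}$$
*where $\vartheta$ is uniform on $\mathbb T$ and independent of $W$.*

Thus a single realization of $\widehat\psi_k$ has the local statistics of a Gaussian process that is independent of $\psi_k$. With $r=0$, this includes Brownian motion.

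**3. Assessment of extrema by replication.** Hall and Vial [12] measure the strength of an extremum in an interval by $\max\{0,2\hat p-1\}$, where $\hat p$ is the proportion of resamples that produce an extremum there. Their method is designed for fixed $k$. To see what replication can reveal at high order, suppose that resamples could be replaced by fresh samples of size $n$. Then $\hat p$ would become
$$q_k(u,\ell)=P\{\widehat\psi_k\text{ has a local extremum in }(u,u+\ell/k)\}.$$

THEOREM 3.1. *Under the conditions of Theorem 2.1, for each $\ell>0$,*
$$\int_{\mathcal J}|q_k(u,\ell)-q(\ell)|\,du\to0,\qquad\text{where}\quad q(\ell)=P\{W'\text{ vanishes in }(0,\pi\ell)\}.$$
*If $\tau=0$ then $q(\ell)=\min(\ell,1)$.*

The limit does not depend on $u$, and so does not depend on whether $\psi_k$ has an extremum in the interval. For example, take $\sqrt n\ll k\ll n$. Almost all intervals of length $0.9/k$ that contain no true extremum receive a strength close to $0.8$. Almost all intervals of length $0.4/k$ that contain one receive strength 0. The theorem concerns ideal replication; we do not analyse the bootstrap approximation to it.

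**4. Numerical properties.** Table 1 evaluates (2.5) and (2.7) for $a=6$, which corresponds to Matérn smoothness $5/2$. In this model the last empirical principal component function has about twice as many extrema as the function it estimates.

TABLE 1. *Limiting ratio of the empirical to the true number of extrema, for $a=6$*

| $\gamma$ | $\to180^\circ$ | $175^\circ$ | $165^\circ$ | $150^\circ$ | $135^\circ$ | $90^\circ$ | $0^\circ$ |
|---|---|---|---|---|---|---|---|
| $\tau=\lim k/n$ | 0 | 0.148 | 0.365 | 0.577 | 0.716 | 0.926 | 1 |
| $\nu(\tau)$ | 1 | 1.06 | 1.17 | 1.32 | 1.44 | 1.76 | 2.09 |

For general $a>5$, Taylor expansion at $\gamma=\pi$ gives
$$\nu(\tau)=1+\frac{\pi}{2a^2}\{3\cot(3\pi/a)-5\cot(5\pi/a)\}\,\tau+O(\tau^2).$$
For Brownian motion, the constants in Theorems 2.2 and 2.3 reduce to $\tau=1-(\gamma-\sin\gamma)/\pi$, $y=(4/\pi)\cos(\gamma/2)$ and $\lambda=y^{-2}$.

## 5. Theoretical arguments.

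5.1. *Preliminary bounds.* Let $Y$ be the $n\times\infty$ array with entries $\int X_i\psi_j$. Its columns are $Y_j=\theta_j^{1/2}Z_j$, where the $Z_j$ are independent standard normal $n$-vectors. In the basis $(\psi_j)$ we have $K=\mathrm{diag}(\theta_j)$ and $\widehat K=Y^TY/n$. Also $c=Y^Tv/(n\hat\theta_k)^{1/2}$ for a unit vector $v\in\mathbb R^n$. Subscripts such as $Y_{\ge k}$ or $Z_B$ select columns.

We choose the sign of $c$ by tossing a fair coin. Convergence in probability under this rule implies convergence in probability under any other. The constant $C$ may change from line to line.

We use two standard consequences of the Chevet–Gordon inequalities and Gaussian concentration; see [9]. For weights $d_j\ge0$ and $t>0$, with probability at least $1-e^{-t^2/2}$,
$$\|Z\,\mathrm{diag}(d_j^{1/2})\|\le(\sqrt n+t)\max_jd_j^{1/2}+\Big(\sum_jd_j\Big)^{1/2}. \tag{5.1}$$
If $1\le|B|\le n$, then with probability at least $1-2e^{-t^2/2}$ all singular values of $Z_B$ lie within $|B|^{1/2}+t$ of $\sqrt n$. In particular,
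$$E\|n^{-1}Z_B^TZ_B-I\|^4\le C(|B|/n)^2. \tag{5.2}$$

LEMMA 5.1. *Assume (2.1) and (2.2).*

(a) *$E\hat\theta_k\le C\theta_k$ and $E\sum_j\theta_jc_j^2\le C\theta_k$.*

(b) *If $0\le s<a-1$ and $L\ge1$, then with probability tending to 1,*
$$\sum_{j>Lk}(j/k)^sc_j^2\le CL^{s+1-a}\theta_k/\hat\theta_k,$$
*where $C$ does not depend on $L$.*

(c) *If $\tau=0$, there is a nonrandom $\sigma\sim\theta_k$ such that $E|\hat\theta_k/\sigma-1|\le Cn^{-1/2}$. Moreover, for each $\eta>0$, the sum of $c_j^2$ over $\{j:|\sigma/\theta_j-1|>\eta\}$ tends to 0 in probability.*

PROOF. (a) The Courant–Fischer formula gives $|Yc|=(n\hat\theta_k)^{1/2}\le\|Y_{\ge k}\|$. Since $\sum_{j\ge k}\theta_j\le Ck\theta_k$, the first bound follows from (5.1).

Let $m=\min(k,\lfloor n/4\rfloor)$. Outside an event of probability $2e^{-n/32}$, the least singular value of $Z_{\le m}$ is at least $\sqrt n/4$, and then
$$\frac{\sqrt n}4\Big(\sum_{j\le m}\theta_jc_j^2\Big)^{1/2}\le|Yc|+\|Y_{>m}\|\le2\|Y_{\ge m}\|.$$
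Now use (5.1) and $\sum_{j>m}\theta_jc_j^2\le\theta_m\le C\theta_k$. The exceptional event contributes at most $2\theta_1e^{-n/32}=o(\theta_k)$.

(b) Apply (5.1), with $t=\sqrt n$ and $d_j=\theta_j(j/k)^s1\{j>Lk\}$, to the representation $c=Y^Tv/(n\hat\theta_k)^{1/2}$.

(c) Put $s_k=(n\hat\theta_k)^{1/2}$. It lies between $\theta_k^{1/2}s_{\min}(Z_{\le k})$ and $\|Y_{\ge k}\|$, so $s_k^2/(n\theta_k)\to1$ in probability. As a function of $Z$ it is Lipschitz, with squared gradient $\sum_j\theta_jc_j^2$. The Gaussian Poincaré inequality and (a) give $\mathrm{var}(s_k)\le C\theta_k$. The first assertion follows with $\sigma=(Es_k)^2/n$.

Next let $R=(K+\sigma)^{-1/2}$. Then $\|RKR\|\le1$ and $\mathrm{tr}(RKR)\le Ck$. Koltchinskii and Lounici [16] show that a Gaussian sample covariance satisfies
$$E\|\widehat\Sigma-\Sigma\|\le C\{(\|\Sigma\|\,\mathrm{tr}\,\Sigma/n)^{1/2}+\mathrm{tr}\,\Sigma/n\}.$$
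Hence $\|R(\widehat K-K)R\|\to0$ in probability. We have
$$R(\hat\theta_k-K)c=R(\widehat K-K)R\cdot R^{-1}c,$$
and $|R^{-1}c|^2=O_p(\sigma)$ by (a). Therefore
$$\sum_jc_j^2\,\frac{(\hat\theta_k-\theta_j)^2}{\sigma(\theta_j+\sigma)}\to0\quad\text{in probability,}$$
which gives the second assertion. $\square$

5.2. *Eigenvalues when $\tau>0$.* On $\mathbb C\setminus[0,\infty)$ define
$$\Phi(w)=\frac1w+\int_0^\infty\frac{dx}{x^a-w}=\frac1w+C_a(-w)^{-b}.$$
Put $\rho(\alpha)=a^{-1}\alpha^{-b}$. From either side, $\Phi$ continues analytically across $(0,\infty)$, and $\Phi(\alpha\pm i0)=\Phi_R(\alpha)\pm i\pi\rho(\alpha)$, where
$$\Phi_R(\alpha)-\frac1\alpha=\mathrm{p.v.}\!\int_0^\infty\frac{\rho(\beta)\,d\beta}{\beta-\alpha}=-C_a\cos(\pi/a)\,\alpha^{-b}. \tag{5.3}$$

LEMMA 5.2. (a) *The function $\lambda(\cdot)$ increases from $\lambda(0)>0$ to $\infty$. Counted with multiplicity, the zeros of $\Phi-\lambda(\gamma)$ are the two points $-y(\gamma)^ae^{\pm i\gamma}$. If $0<x<\lambda(0)$, all zeros of $\Phi-x$ are real.*

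(b) *The function $\tau(\cdot)$ is a decreasing bijection from $[0,\pi)$ to $(0,1]$. Under (2.1) and (2.2) with $\tau>0$, $\hat\theta_k/(An^{-a})\to\lambda$ in probability.*

PROOF. (a) If $-w=te^{i\gamma}$ with $|\gamma|<\pi$, then
$$\mathrm{Im}\,\Phi(w)=t^{-1}(\sin\gamma-C_at^{1/a}\sin b\gamma).$$
So $\Phi(w)$ is real only if $\gamma=0$ or $t=y(|\gamma|)^a$. In the second case $\Phi(w)=\lambda(|\gamma|)$.

The derivative $\Phi'(w)=w^{-2}\{bC_a(-w)^{1/a}-1\}$ has a single zero, which is simple, at $w=-y(0)^a$. There $\Phi$ attains its maximum on the negative axis, namely $\lambda(0)$. Consequently $\lambda'\ne0$ on $(0,\pi)$. Since $\lambda(\gamma)\to\infty$ as $\gamma\to\pi$, part (a) follows.

(b) Put $\sigma=An^{-a}$ and $G=YY^T/(n\sigma)$. Let $G_L$ be formed in the same way from the first $Ln$ columns.

We use the Marchenko–Pastur theorem in the form of [19]. If $T$ is a diagonal matrix of order $Ln$ whose spectral distribution tends to a law $H_0$, then the spectral distribution of $Z_{\le Ln}TZ_{\le Ln}^T/n$ converges almost surely. For $\mathrm{Im}\,z>0$, the transform $w(z)=\int(z-x)^{-1}F(dx)$ of its limit $F$ satisfies $z=1/w+L\int t(1-tw)^{-1}H_0(dt)$. For $G_L$ this equation reads $z=1/w+\int_0^L(x^a-w)^{-1}dx$.

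By (5.1), $\|G-G_L\|\le CL^{1-a}$ with probability tending to 1. Letting $L\to\infty$, we see that the spectral distribution of $G$ converges in probability to a law $F$ whose transform satisfies $\Phi\{w(z)\}=z$.

Now $w\Phi'(w)$ is the derivative of $-\log w+(a-1)C_a(-w)^{1/a}$. Write $-w(z)=te^{i\gamma}$ with $0<\gamma<\pi$. Integrating and taking imaginary parts gives
$$\int\arg(z-x)\,F(dx)=\pi-\gamma+(a-1)C_at^{1/a}\sin(\gamma/a).$$
The constant of integration is fixed by letting $z\to i\infty$, where $w\sim1/z$.

Let $z$ tend to a point $x>0$. Then $w(z)$ cannot approach $0$, $\infty$ or the positive axis, because $\Phi$ has no limit equal to $x$ there. By (a), $F(x,\infty)+\frac12F\{x\}$ equals $\tau(\gamma)$ if $x=\lambda(\gamma)$, and equals 1 if $x<\lambda(0)$. Thus $F$ is continuous and supported on $[\lambda(0),\infty)$. Its density at $\lambda(\gamma)$ is $y(\gamma)^a\sin\gamma/\pi$, which is positive for $\gamma>0$. This proves the claim about $\tau(\cdot)$. It also proves the convergence of $\hat\theta_k$ when $\tau<1$, and the upper bound when $\tau=1$.

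For the lower bound when $\tau=1$, put $\alpha_j=\sigma/\theta_j$, and let $\mathcal E$ be the ellipsoid $\sum_{j\le n^2}\alpha_jx_j^2\le1$ in $\mathbb R^{n^2}$. Then
$$(n\hat\theta_n/\sigma)^{1/2}\ge\min_{|v|=1}\max_{x\in\mathcal E}v^TZ_{\le n^2}x.$$
By Gordon's inequality, in the form of [20], Theorem 3, the probability that the right-hand side is less than $s$ is at most
$$2P\Big\{\max_{x\in\mathcal E}(g^Tx-|h||x|)\le s\Big\},$$
where $g\in\mathbb R^{n^2}$ and $h\in\mathbb R^n$ are independent standard normal vectors.

Take $x$ on the boundary of $\mathcal E$, with $x_j$ a positive multiple of $g_j/(\alpha_j+t)$ and $t=y(0)^a$. Put $I_m=\int_0^\infty(x^a+t)^{-m}dx$. By Chebyshev's inequality,
$$n^{-1/2}(g^Tx-|h||x|)\to(I_1-I_2^{1/2})/(I_1-tI_2)^{1/2}\quad\text{in probability.}$$
Since $\Phi'(-t)=0$, we have $I_2=t^{-2}$. The limit is therefore $(I_1-1/t)^{1/2}=\lambda(0)^{1/2}$, as required. $\square$

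5.3. *An identity for a single eigenfunction.* The following nonasymptotic lemma uses neither (2.1) nor (2.2).

Fix $\sigma,\delta>0$ and a bounded real function $f$ with compact support in $(0,\infty)$. Put
$$\alpha_j=\sigma/\theta_j,\qquad \Lambda=\hat\theta_k/\sigma,\qquad \kappa_\delta(t)=\frac{\mathrm{sign}(t)}{\max(|t|,\delta)},$$
$$t_j=\frac1n\sum_i\{f(\alpha_i)+f(\alpha_j)\}\,\kappa_\delta(\alpha_i-\alpha_j)-f(\alpha_j)\Big(\Lambda-\frac1{\alpha_j}\Big).$$
Let $B_x=\{j:x\le\alpha_j<x+\delta\}$ and $f_\delta(x)=\sup_{[x,x+\delta)}|f|$. Let $\Delta_x$ be the principal submatrix of $(\widehat K-K)/\sigma$ indexed by $B_x$.

LEMMA 5.3. *For any Gaussian covariance with positive eigenvalues, and any $k\le n$,*
$$E\Big|\sum_jt_jc_j^2\Big|\le4\left(\frac{\|f\|_\infty\,E\sup_j|t_j|}{n\delta}\right)^{1/2}+\left(\frac1\delta\int f_\delta(x)^4\,E\|\Delta_x\|^4\,dx\right)^{1/4}. \tag{5.4}$$

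PROOF. For $i<j$, let $\partial_{ij}$ denote differentiation at $s=0$ along the rotation
$$(Y_i,Y_j)\mapsto(Y_i\cos s+Y_j\sin s,\ Y_j\cos s-Y_i\sin s).$$
This rotation preserves Lebesgue measure and the eigenvalues of $\widehat K$, and it acts on $(c_i,c_j)$ by the same formula. The derivative of $|Y_i|^2/(2\theta_i)+|Y_j|^2/(2\theta_j)$ is $n(\alpha_i-\alpha_j)\widehat K_{ij}/\sigma$. A change of variables therefore gives
$$E(\partial_{ij}\Psi)=n(\alpha_i-\alpha_j)\,E(\Psi\widehat K_{ij})/\sigma \tag{5.5}$$
for bounded $\Psi$ whose derivative along the rotation is dominated by an integrable variable.

Write $f_j=f(\alpha_j)$ and
$$T=\sum_jt_jc_j^2,\qquad h_{ij}=\frac{f_i+f_j}n\,\kappa_\delta(\alpha_i-\alpha_j),\qquad g(x)=\frac x{(x^2+\eta^2)^{1/2}},$$
where $\eta>0$. Apply (5.5) to $\Psi=h_{ij}c_ic_jg(T)$ and sum over $i<j$. All sums converge absolutely, with integrable bounds, since only finitely many $f_j$ are nonzero, $\sum_i1/\alpha_i<\infty$ and $\sum_i|c_i\widehat K_{ij}|\le\|\widehat K\|$.

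The $t_j$ are invariant under the rotations. Hence
$$\partial_{ij}(c_ic_j)=c_j^2-c_i^2,\qquad \partial_{ij}T=2c_ic_j(t_i-t_j).$$
As $h_{ij}$ is antisymmetric, the left-hand sides of (5.5) add up to
$$E\Big\{g(T)\sum_jc_j^2\sum_ih_{ij}\Big\}+E\{g'(T)\Gamma\},\qquad \Gamma=2\sum_{i<j}h_{ij}c_i^2c_j^2(t_i-t_j).$$
Note that $|\Gamma|\le4\|f\|_\infty\sup_j|t_j|/(n\delta)$.

Put $\chi_{ij}=(1-|\alpha_i-\alpha_j|/\delta)_+$, so that $(\alpha_i-\alpha_j)\kappa_\delta(\alpha_i-\alpha_j)=1-\chi_{ij}$. The right-hand sides of (5.5) add up to the expectation of $g(T)$ times
$$\sigma^{-1}\sum_{i,j}f_j(1-\chi_{ij})c_ic_j\widehat K_{ij}=\sum_jf_jc_j^2\Big(\Lambda-\frac1{\alpha_j}\Big)-\Delta,$$
where $\Delta=\sigma^{-1}\sum_{i,j}f_j\chi_{ij}c_ic_j(\widehat K-K)_{ij}$. Here we used the eigenvector equation $\widehat Kc=\hat\theta_kc$.

Equating the two expressions yields
$$E\{g(T)(T+\Delta)\}=-E\{g'(T)\Gamma\}.$$
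Since $|g|\le1$, $|g'|\le1/\eta$ and $xg(x)\ge|x|-\eta$, we obtain
$$E|T|\le\eta+\eta^{-1}E|\Gamma|+E|\Delta|.$$
Optimizing over $\eta$ produces the first term in (5.4).

Finally, $\chi_{ij}=\delta^{-1}\int1\{i,j\in B_x\}\,dx$. With $m_x=\sum_{j\in B_x}c_j^2$, it follows that
$$|\Delta|\le\delta^{-1}\int f_\delta(x)\|\Delta_x\|\,m_x\,dx.$$
The measure $\delta^{-1}m_x\,dx$ has total mass 1, and $m_x\le1$. Jensen's inequality now gives the second term in (5.4). $\square$

5.4. *Proof of Theorem 2.2.* Take $\sigma=An^{-a}$ if $\tau>0$, and take $\sigma$ from Lemma 5.1(c) if $\tau=0$. Put $J=(A/\sigma)^{1/a}$ and $\varepsilon=J/n$. Thus $\varepsilon=1$ in the first case and $\varepsilon\sim k/n$ in the second. In both cases $n\varepsilon^2\to\infty$ and $\alpha_j=(j/J)^a/(1+e_j)$. Uniformly in $x>0$,
$$\#\{j:\alpha_j\le x\}=Jx^{1/a}+o(J)(1+x^{1/a}). \tag{5.9a}$$
When $\tau=0$, the condition on $e_j$ improves the error in (5.9a) to $o(J\varepsilon)$, uniformly on $[1/4,4]$.

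*Step 1: Test functions.* If $\tau>0$, let $f$ be a fixed element of $C_c^\infty(0,\infty)$. If $\tau=0$, fix $z$ with $\mathrm{Im}\,z>0$ and put
$$f(\alpha)=\chi(\alpha)\,g_z\{(\alpha-1)/\varepsilon\},\qquad g_z(u)=(u-z)^{-1},$$
where $\chi$ is smooth, is supported in $[1/3,3]$ and equals 1 near 1. In this case Lemma 5.3 is applied to real and imaginary parts separately.

Let $\delta=\delta_0\varepsilon$, where $\delta_0$ is small and fixed. Below, $C$ and the $O$ terms are uniform in $\delta_0$, and the $o$ terms refer to $n\to\infty$ with $\delta_0$ fixed.

In both cases $f$ has bounded supremum and total variation, and $\int f_\delta^4\le C\varepsilon$. If $f_\delta(x)\ne0$ and $n$ is large, then the $\alpha_j$ with $j\in B_x$ are bounded away from zero, and $|B_x|\le C\delta_0n\varepsilon^2$ by (5.9a) and its refinement. By (5.2), the second term in (5.4) is at most $C\delta_0^{1/4}\varepsilon$.

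Next we replace the sum in $t_j$ by an integral. Consider the function
$$\beta\mapsto\{f(\beta)+f(\alpha_j)\}\kappa_\delta(\beta-\alpha_j).$$
Its total variation is at most $C/\delta$. Outside a fixed neighbourhood of the support of $f$, which we take to be $[1/4,4]$ if $\tau=0$, it equals $f(\alpha_j)/(\beta-\alpha_j)$ and has derivative $O\{(1+\beta)^{-2}\}$. Integration by parts against the error in (5.9a) shows that, uniformly in $j$,
$$\frac{t_j}\varepsilon=\int\{f(\beta)+f(\alpha_j)\}\kappa_\delta(\beta-\alpha_j)\rho(\beta)\,d\beta-\frac{f(\alpha_j)}\varepsilon\Big(\Lambda-\frac1{\alpha_j}\Big)+o(1). \tag{5.9b}$$
Replacing $\kappa_\delta(t)$ by the principal value of $1/t$ changes an integral by at most $2\delta$ times the local Lipschitz constant of the other factor.

In each of the next two steps we check that $E\sup_j|t_j|=O(\varepsilon)$. The first term in (5.4) is then $O\{(n\delta_0)^{-1/2}\}=o(\varepsilon)$, and so
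$$\limsup_{n\to\infty}E\Big|\sum_jc_j^2\,t_j/\varepsilon\Big|\le C\delta_0^{1/4}. \tag{5.10}$$

*Step 2: The case $\tau=0$.* Put $u_j=(\alpha_j-1)/\varepsilon$. The part of the integral in (5.9b) that involves $f(\beta)$ equals
$$\int g_z(v)\,(\chi\rho)(1+\varepsilon v)\,\kappa_{\delta_0}(v-u_j)\,dv.$$
The product of the first two factors converges to $g_z/a$ in $L^2(\mathbb R)$, and $\kappa_{\delta_0}\in L^2(\mathbb R)$. Also, $\mathrm{p.v.}\int g_z(v)(v-u)^{-1}dv=-i\pi g_z(u)$. Using (5.3) for the other part of the integral, we find that, uniformly in $j$,
$$\frac{t_j}\varepsilon=-g_z(u_j)\left[\frac{i\pi}a+\chi(\alpha_j)\Big\{C_a\cos(\pi/a)\,\alpha_j^{-b}+\frac{u_j}{\alpha_j}+\frac{\Lambda-1}\varepsilon\Big\}\right]+O(\delta_0)+o(1).$$
By Lemma 5.1(c), $E|\Lambda-1|=o(\varepsilon)$. Since $g_z(u)$ and $ug_z(u)$ are bounded, $E\sup_j|t_j|=O(\varepsilon)$ and (5.10) holds.

Lemma 5.1(c) also allows us to replace $\alpha_j$ by 1 inside the square brackets, after averaging with the weights $c_j^2$. Put $z_0=-(\pi/a)\cot(\pi/a)-i\pi/a$. The resulting expression is
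$$-g_z(u_j)(u_j-z_0)=-1-(z-z_0)g_z(u_j).$$
Letting $\delta_0\to0$ in (5.10), we obtain
$$\sum_j\frac{c_j^2}{u_j-z}\to\frac1{z_0-z}\quad\text{in probability.}$$
The limit is the Stieltjes transform of the Cauchy law with centre $\mathrm{Re}\,z_0$ and scale $\pi/a$. When $u_j$ is bounded, $u_j=a(j-J)n/J^2+o(1)$. This proves (b), with $j_k=J-\pi a^{-2}\cot(\pi/a)J^2/n$.

*Step 3: The limit equation when $\tau>0$.* By (5.9b) and Lemmas 5.1(a) and 5.2(b), $E\sup_j|t_j|=O(1)$. Moreover, $t_j=(\mathcal Lf)(\alpha_j)+O(\delta_0)+o_p(1)$ uniformly in $j$, where
$$(\mathcal Lf)(\alpha)=\mathrm{p.v.}\!\int\frac{f(\beta)\rho(\beta)}{\beta-\alpha}\,d\beta+f(\alpha)\{\Phi_R(\alpha)-\lambda\}.$$
This function is bounded and continuous. Put $\mu_n=\sum_jc_j^2\delta_{\alpha_j}$. By (5.10), $\int\mathcal Lf\,d\mu_n\to0$ in probability.

Lemma 5.1(a) prevents the mass of $\mu_n$ from escaping to 0. Lemma 5.1(b), with Lemma 5.2(b), prevents it from escaping to $\infty$. Hence each subsequence has a further subsequence along which $\mu_n$ converges in distribution to a random probability measure $\mu$ on $(0,\infty)$. Using a countable dense set of test functions, we have almost surely
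$$\int\mathcal Lf\,d\mu=0\qquad\text{for all }f\in C_c^\infty(0,\infty). \tag{5.11}$$

*Step 4: Uniqueness.* Let $\mu$ be any probability measure on $(0,\infty)$ that satisfies (5.11), and put $S(w)=\int(\alpha-w)^{-1}\mu(d\alpha)$. As distributions on $(0,\infty)$, its boundary values are $S_\pm=\tilde\mu\pm i\pi\mu$, where
$$\langle\tilde\mu,\phi\rangle=\int\mu(d\alpha)\ \mathrm{p.v.}\!\int\frac{\phi(\beta)}{\alpha-\beta}\,d\beta.$$
Equation (5.11) says that $(\Phi_R-\lambda)\mu=\rho\tilde\mu$. Writing $\Phi_\pm=\Phi_R\pm i\pi\rho$, we deduce that
$$S_+(\Phi_--\lambda)-S_-(\Phi_+-\lambda)=2\pi i\{(\Phi_R-\lambda)\mu-\rho\tilde\mu\}=0.$$
The functions $\Phi_\pm-\lambda$ are analytic and do not vanish on $(0,\infty)$. Therefore $Q=S/(\Phi-\lambda)$ has the same boundary value from both sides.

A function that is holomorphic on either side of an interval, grows at most like a power of $1/|\mathrm{Im}\,w|$, and has equal distributional boundary values, extends holomorphically across the interval ([13], Theorem 3.1.12). Since $|S(w)|\le1/|\mathrm{Im}\,w|$, this applies to $Q$. Thus $Q$ is meromorphic on $\mathbb C\setminus\{0\}$, and its poles are among the zeros listed in Lemma 5.2(a).

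Near 0 we have $|Q(w)|\le2|w|/|\mathrm{Im}\,w|$. Near $\infty$ we have $|wQ(w)|\le C|w|/|\mathrm{Im}\,w|$. Apply the sub-mean-value inequality to $|Q|^{1/2}$ and $|wQ|^{1/2}$ on discs with centre $w$ and radius $|w|/2$. It shows that $Q$ is bounded near 0 and that $wQ$ is bounded near $\infty$. Along the negative axis, dominated convergence gives $Q\to0$ at 0 and $wQ\to1/\lambda$ at $\infty$. By Liouville's theorem,
$$Q(w)=\frac w{\lambda\,(w+y^ae^{i\gamma})(w+y^ae^{-i\gamma})}.$$
Taking the jump of $S=Q(\Phi-\lambda)$ across $(0,\infty)$ yields $\mu(d\alpha)=Q(\alpha)\rho(\alpha)\,d\alpha$. The substitution $\alpha=x^a$ turns this into $p_\tau(x)\,dx$, which proves (a).

In both (a) and (b) the limit has no atoms. Hence $\max_jc_j^2\to0$ in probability. $\square$

Combining Theorem 2.2 with Lemma 5.1(b), we record that, in probability,
$$\sum_jc_j^2\,\delta_{j/k}\to F_\tau,\qquad \sum_jc_j^2(1+j/k)^s=O_p(1)\quad(0\le s<a-1). \tag{5.12}$$

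5.5. *Proofs of Theorems 2.3 and 3.1.* Let $U$ and $U'$ be independent, uniform on $\mathcal J$, and independent of the data. Let $\mathcal M$ be the sigma-field generated by $U$, $U'$ and the $|c_j|$.

LEMMA 5.4. *Under the conditions of Theorem 2.3, the conditional law of $(W_U,W_{U'})$ given $\mathcal M$ converges weakly in $C^r[0,\ell]^2$, in probability, to the law of two independent copies of $W$.*

PROOF. Changing the sign of $Y_j$ preserves the law of $Y$ and changes the sign of $c_j$. So, given $\mathcal M$, the signs of the $c_j$ are independent and uniformly distributed.

Choose $\beta\in(0,1)$ with $2r+2\beta<a-1$. By (2.4),
$$|\psi_j^{(r)}(u)-\psi_j^{(r)}(u')|\le Cj^{r+\beta}|u-u'|^\beta.$$
The criterion of Kolmogorov and the Itô–Nisio theorem show that the Karhunen–Loève series of each $X_i$ converges almost surely in $C^r[0,1]$. Since $\widehat\psi_k$ is a linear combination of the $X_i$, the series $\sum_jc_j\psi_j$ converges in $C^r[0,1]$ too.

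Put $\Xi=\sum_jc_j^2(1+j/k)^{2r+2\beta}$, which is $O_p(1)$ by (5.12). Khintchine's inequality gives, for every $m\ge2$,
$$E\{|W_U^{(r)}(s)-W_U^{(r)}(t)|^m\mid\mathcal M\}\le C_m\Xi^{m/2}|s-t|^{m\beta}. \tag{5.13}$$
The derivatives of order at most $r$ at $t=0$ have conditional variance at most $C\Xi$. This proves tightness.

For the finite-dimensional distributions, Lindeberg's condition holds because $\max_j|c_j|\to0$ and the $\psi_j$ are uniformly bounded. By (2.4), the conditional covariance of $\widehat\psi_k(u)$ and $\widehat\psi_k(u')$ is
$$\sum_jc_j^2\big[\cos\{(\pi j+\omega)(u-u')\}+\cos\{(\pi j+\omega)(u+u')+2\omega'\}\big]+o_p(1).$$
Take $u=U+s/(\pi k)$ and $u'=U+t/(\pi k)$. By (5.12), the first cosine contributes $\int\cos\{v(s-t)\}F_\tau(dv)+o_p(1)$. The same holds with $U'$ in place of $U$.

Every other term in the covariances and cross-covariances is bounded in absolute value by an expression $|\sum_jc_j^2b_je^{i\pi jD}|$. Here the $b_j$ are nonrandom with $|b_j|=1$, and $D$ is one of $2U$, $2U'$ and $U\pm U'$. Each such $D$ has a bounded density on an interval of length at most 2. By Parseval's identity, the mean square over $D$ is at most $C\sum_jc_j^4\le C\max_jc_j^2$, which tends to 0 in probability. $\square$

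The phases $\vartheta_k(U)$ and $\vartheta_k(U')$ are $\mathcal M$-measurable, and they converge in law to independent uniform variables. By Lemma 5.4, the first and second moments of the spatial average in Theorem 2.3 converge to $EH(\vartheta,W)$ and its square. This proves Theorem 2.3. The same argument applies to any bounded measurable $H$ that is almost surely continuous at $(\vartheta,W)$.

For the remaining proofs we need two classical facts; see [2]. Bulinskaya's lemma states that a $C^1$ process whose one-point densities are uniformly bounded almost surely has only simple zeros. Rice's formula shows that, when $a>5$, the expected number of zeros of $W'$ per unit length is $\pi^{-1}(m_4/m_2)^{1/2}$, where $m_s=\int v^sF_\tau(dv)$. For $0<s<a$,
$$\int_0^\infty\frac{v^{s-1}\,dv}{v^a+v^{-a}+2\cos\gamma}=\frac\pi{a\sin\gamma}\cdot\frac{\sin(s\gamma/a)}{\sin(s\pi/a)}.$$
Taking $s=3$ and $s=5$ shows that
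$$(m_4/m_2)^{1/2}=\nu(\tau). \tag{5.14}$$

To prove Theorem 3.1, note that $W'$ almost surely has only simple zeros, and none at $0$ or $\pi\ell$. The indicator of having a local extremum in $(0,\pi\ell)$ is therefore almost surely continuous at $W$ in $C^2[0,\pi\ell]$. By Lemma 5.4, its conditional expectation at $W_U$, given $\mathcal M$, tends to $q(\ell)$ in $L^1$. Conditioning further on $U$ alone gives the result. When $\tau=0$, the zeros of $W'$ form a uniformly shifted lattice of spacing $\pi$, so $q(\ell)=\min(\ell,1)$. $\square$

5.6. *Proof of Theorem 2.1.* Weak convergence alone does not control the count, since many extrema might accumulate where $\widehat\psi_k$ is nearly flat. The next lemma excludes this. Put
$$V(u)=(V_1(u),V_2(u))=\big(\widehat\psi_k'(u)/(\pi k),\ \widehat\psi_k''(u)/(\pi k)^2\big).$$

LEMMA 5.5. *Under the conditions of Theorem 2.1 there are events $\mathcal G_n$, with $P(\mathcal G_n)\to1$, having the following property. For large $n$ and all $u\in\mathcal J$, the measures $P\{V(u)\in\cdot\,,\ \mathcal G_n\}$ and $P\{V_1(u)\in\cdot\,,\ \mathcal G_n\}$ have densities bounded by $C$.*

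PROOF. By Theorem 2.2, there are a constant $L$ and a nonrandom set of at most $Ck^2/n$ consecutive indices in $[k/L,Lk]$ that carries at least half of the mass $\sum c_j^2$, with probability tending to 1. Divide this set into pairs $p=\{j,j+1\}$, adding one index if necessary. Put $r_p^2=c_j^2+c_{j+1}^2$ and
$$\zeta_p=\tfrac14\,|\theta_j^{-1}-\theta_{j+1}^{-1}|\,\big\{(|Y_j|^2-|Y_{j+1}|^2)^2+4(Y_j^TY_{j+1})^2\big\}^{1/2}.$$
By (2.3), $\theta_j/\theta_{j+1}=1+O(1/k)$. Hence
$$E\zeta_p^4\le Ck^{-4}(\sqrt n+n/k)^4\le Cn^2/k^4,$$
and $P(\max_p\zeta_p>1)\le Cn/k^2\to0$. So the event
$$\mathcal G_n=\Big\{\max_p\zeta_p\le1,\quad \max_pr_p^2\le\tfrac1{64},\quad \sum_pr_p^2\ge\tfrac12\Big\}$$
has probability tending to 1. It is invariant under rotation of $(Y_j,Y_{j+1})$ and $(c_j,c_{j+1})$ within each pair.

Condition on the orbit of $(Y,c)$ under these rotations. The Gaussian density factorizes over pairs. The part of its exponent that is not invariant is
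$$-\tfrac14(\theta_j^{-1}-\theta_{j+1}^{-1})(|Y_j|^2-|Y_{j+1}|^2).$$
Consequently $(c_j,c_{j+1})=r_p(\cos s_p,\sin s_p)$, where the angles $s_p$ are conditionally independent, with densities proportional to $\exp\{\zeta_p\cos(2s-s_p^0)\}$ for some $s_p^0$. The other coefficients are fixed. Thus
$$V(u)=\text{const}+\sum_pr_pM_p(u)\,(\cos s_p,\sin s_p)^T,$$
where $M_p(u)$ has columns $(\psi_i'(u)/(\pi k),\ \psi_i''(u)/(\pi k)^2)^T$ for $i\in p$.

By (2.4), $M_p(u)$ is bounded and $|\det M_p(u)|=2(j/k)^3\sin\pi u+o(1)$. Its least singular value is therefore bounded away from zero, uniformly in $p$ and in $u\in\mathcal J$.

If $\zeta_p\le1$, there is an absolute constant $c_0>0$ such that, for all $R\ge0$ and all $s'$,
$$|E\exp\{iR\cos(s_p-s')\}|\le(1+c_0R^2)^{-1/4}.$$
For small $R$ this holds because the variance of the cosine is bounded below. For large $R$ it follows from van der Corput's lemma, and for intermediate $R$ from compactness.

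On $\mathcal G_n$, the conditional characteristic function of $V(u)$ at $\xi\in\mathbb R^2$ is therefore bounded in modulus by
$$\prod_p(1+c_1r_p^2|\xi|^2)^{-1/4}\le(1+c_1|\xi|^2/64)^{-8},$$
for some $c_1>0$. The last step uses $\log(1+r_p^2x)\ge64r_p^2\log(1+x/64)$, which holds by concavity. Fourier inversion completes the proof. $\square$

*Parts (a) and (b).* By Lemma 5.5 and Bulinskaya's lemma, almost surely on $\mathcal G_n$ all zeros of $\widehat\psi_k'$ in $\mathcal J$ are simple and interior. Fix $\eta>0$. Call a zero *weak* if $|V_2|<\eta$ there, and *strong* otherwise.

The number of weak zeros is at most
$$\liminf_{h\downarrow0}\frac{\pi k}{2h}\int_{\mathcal J}|V_2(u)|\,1\{|V_1(u)|\le h,\ |V_2(u)|<\eta\}\,du.$$
By Fatou's lemma and Lemma 5.5, its expectation on $\mathcal G_n$ is at most $Ck\eta^2$.

To count strong maxima, define, for $(\vartheta,w)\in\mathbb T\times C^2[0,1]$,
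$$H(\vartheta,w)=\#\{t\in(0,1):\ w'(t)=0,\ w''(t)\le-\eta,\ \vartheta+t\in\mathcal A\}.$$
Almost surely, the zeros of $W'$ in $[0,1]$ are simple and interior, and none has $W''(t)=-\eta$ or $\vartheta+t\in\partial\mathcal A$. So $H$ is almost surely continuous at $(\vartheta,W)$, and Theorem 2.3 applies to $\min(H,m)$ for each $m$.

To remove the truncation, let $\Omega$ be the Hölder constant of $w''$ with exponent $\beta/2$, where $\beta$ is as in (5.13) with $r=2$. By Rolle's theorem, $w''$ vanishes between any two zeros of $w'$. Hence
$$H\le1+(\Omega/\eta)^{2/\beta}.$$
By (5.13) and Kolmogorov's criterion, every conditional moment of $\Omega$ for $w=W_U$ is bounded in terms of $\Xi=O_p(1)$. The truncation error is therefore negligible as $m\to\infty$, and
$$\int_{\mathcal J}H\{\vartheta_k(u),W_u\}\,du\to|\mathcal J|\,\frac{|\mathcal A|}{2\pi}\,E\,\#\{t\in(0,1):W'(t)=0,\ W''(t)\le-\eta\}$$
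in probability.

Each strong maximum is counted in the integral for a set of values of $u$ of length $1/(\pi k)$. Also, $\vartheta_k\{u+t/(\pi k)\}=\vartheta_k(u)+t+O(1/k)$. Compare with slightly smaller and slightly larger intervals and arcs. It follows that the number of strong maxima in $\mathcal J$ with phase in $\mathcal A$, divided by $\pi k$, has the same limit as the integral.

As $\eta\downarrow0$, the last expectation increases to $\nu(\tau)/(2\pi)$, by Rice's formula, (5.14) and symmetry. Together with the bound on weak zeros, this proves (b) for maxima. Minima are treated in the same way. Taking $\mathcal A=\mathbb T$ and adding the two counts gives (a).

*Part (c).* Continuity on $(0,1]$ is clear. The function $x\cot x$ decreases on $(0,\pi)$, so $\sin(s\gamma/a)/\sin(s\pi/a)$ is strictly increasing in $s\in(0,a)$. The ratio in braces in (2.7) therefore exceeds 1. This remains true at $\gamma=0$, since $5\sin(3\pi/a)>3\sin(5\pi/a)$. It remains to show that $y\ge\tau$.

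Let $0<\gamma<\pi$, and put $\phi=\pi-\gamma$ and $\beta=\gamma/a$. From (2.5),
$$\frac{\pi(y-\tau)}{C_ay}=\sin\beta\,\{a\cos(\phi/a)-(a-1)-\phi\cot\phi\}-\cos\beta\,\{\phi-a\sin(\phi/a)\}. \tag{5.15}$$
We have $1-\phi\cot\phi\ge2\phi^2/(\pi^2-\phi^2)$. Since $a>5$, we also have
$$a-a\cos(\phi/a)\le\phi^2/(2a)\le\phi^2/(\pi^2-\phi^2).$$
So the first brace in (5.15) is at least $\phi^2/(\pi^2-\phi^2)$. The second is at most $\phi^3/(6a^2)$. Using $\tan\beta\ge(\pi-\phi)/a$, we see that (5.15) is at least
$$\phi^2\cos\beta\left\{\frac1{a(\pi+\phi)}-\frac\phi{6a^2}\right\},$$
which is positive because $6a>2\pi^2$. The inequality $y\ge\tau$ extends to $\gamma=0$ by continuity.

Finally, as $\gamma\to\pi$, the right-hand side of (5.15) tends to 0 and the ratio in braces in (2.7) tends to 1. Hence $\nu(\tau)\to1$ as $\tau\to0$. $\square$
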